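\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fr\'echet differentiability of $\cS^p$ norms]{A short proof of the Fr\'echet differentiability of~$\cS^p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Potapov and Sukochev proved that the norm of the Schatten--von Neumann class $\cS^p$ is as smooth as the norm of $\ell^p$. We give a short self-contained proof, which treats all $1<p<\infty$ at once and yields the best constant in the Taylor remainder. Multiple operator integrals are replaced by one application of the Poisson formula, which produces Hein\"avaara's embedding of the span of two generic matrices into a commutative $L^p$-space.
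\end{abstract}

\maketitle

Tomczak-Jaegermann~\cite{TJ} and Arazy and Friedman~\cite{AF} conjectured that the norm of the Schatten--von Neumann class $\cS^p$ has as many derivatives as the norm of $\ell^p$ (for the latter, see~\cite{BF}). Potapov and Sukochev~\cite{PS} confirmed this. Throughout, $\cS^p$ is taken over an arbitrary complex Hilbert space $\cH$ and is regarded as a real Banach space, $1<p<\infty$, and $m$ is the integer with $m<p\le m+1$.

\begin{theorem}\label{Diff}
The function $H\mapsto\|H\|_p^p$ is $m$ times continuously Fr\'echet differentiable on $\cS^p$.
\end{theorem}

The main result of~\cite{PS} is a Taylor expansion of this function at each point of the unit ball, with remainder $O(\|V\|_p^p)$ as the increment $V$ tends to zero. This note gives a short proof of that expansion, in a sharp form. Put $f(x)=|x|^p$ and let $C_p$ be the least constant such that
\begin{equation}\label{scalar}
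\Bigl|\,|a+b|^p-\sum_{k=0}^m\frac{f^{(k)}(a)}{k!}\,b^k\Bigr|\le C_p\,|b|^p,\qquad a,b\in\R.
\end{equation}
It is finite by Taylor's formula, since $f^{(m)}$ is a multiple of $|x|^{p-m}(\sgn x)^m$ and so is H\"older continuous of order $p-m\in(0,1]$. The following statement is proved below as part of Theorem~\ref{Main}.

\begin{theorem*}
For every $H\in\cS^p$ there are bounded symmetric $k$-linear forms $\delta^{(k)}_H:(\cS^p)^k\to\R$, $1\le k\le m$, such that
\[
\Bigl|\,\|H+V\|_p^p-\|H\|_p^p-\sum_{k=1}^m\delta_H^{(k)}(V,\dots,V)\Bigr|\le C_p\,\|V\|_p^p,\qquad V\in\cS^p.
\]
\end{theorem*}

The proof in~\cite{PS} rests on the estimates for multiple operator integrals which settled Koplienko's conjecture~\cite{PSS}. It also uses Besov space decompositions and both real and complex interpolation. We use none of these. We write $\|H+tV\|_p^p$, for generic matrices $H$ and $V$, as the integral of $|a+tb|^p$ against a positive measure on the plane, and then integrate~\eqref{scalar}.

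This representation and the formula for its density are due to Hein\"avaara~\cite{H}, who noted that it transfers inequalities in two variables from $L^p$ to $\cS^p$; see~\cite{XZ} for a transfer of a first order Taylor estimate. His proof computes a distributional Fourier transform and requires an analysis of eigenvalues near the real singular lines of a matrix pencil. We do not assume his theorem, but prove the case we need in about a page. The method, a sum over the eigenvalues lying in one half-plane followed by a shear, is closest to that of Dinh, Le and Vuong~\cite{DLV}. They use it to represent the change of a trace under pinching, after computing the atoms of a Herglotz measure and excluding a singular continuous part. Such sums also appear in~\cite{PRT}, and sums over selected branches of a pencil go back to Stahl~\cite{St}.

Two observations make the present argument short. First, summing the fractions $-1/(z+aw)$, rather than the eigenvalues $w$ themselves, leads directly to Hein\"avaara's density. Second, it pays not to assume that $H$ and $V$ are self-adjoint. A generic real line in the space of complex matrices contains no singular matrix, and for such a line there is no singular part to analyse.

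The differentiability theorem was extended in~\cite{PSTZ} to the $L_p$-spaces of arbitrary von Neumann algebras. Our argument goes through matrices and does not cover that extension.

\section{Pencils of matrices}

In this section $H$ and $V$ are complex $n\times n$ matrices and $s_j(H)$ are the singular values of $H$. Sums over a spectrum are taken with algebraic multiplicity, and scalars are identified with multiples of the identity matrix.

\subsection*{The Poisson formula}

Let $u\ge0$ be continuous on $\{\Im z\ge0\}$ and harmonic on $\{\Im z>0\}$. The classical representation of positive harmonic functions (see e.g.\ \cite[Chapter~7]{ABR}) gives a constant $c\ge0$ such that
\[
u(iy)=cy+\frac1\pi\int_\R\frac{y\,u(b)}{b^2+y^2}\,db,\qquad y>0.
\]
If $y\,u(iy)$ has a finite limit as $y\to\infty$, then $c=0$, and monotone convergence gives
\begin{equation}\label{mass}
\frac1\pi\int_\R u(b)\,db=\lim_{y\to\infty}y\,u(iy).
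\end{equation}

\subsection*{The density of an elliptic pair}

Call the pair $(H,V)$ \emph{elliptic} if $bH-aV$ is invertible for all $(a,b)\in\R^2\setminus\{0\}$. For such a pair, consider the usual self-adjoint dilations
\[
A=\begin{pmatrix}0&H\\H^*&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.
\]
The eigenvalues of $A$ are $\pm s_j(H)$, and $bA-aB$ is invertible for all $(a,b)\in\R^2\setminus\{0\}$. For real $a\ne0$ and real $b$ we set, following~\cite{H},
\[
M_{H,V}(a,b)=(bA-aB)^{-1}\Bigl(1-\frac Aa\Bigr),\qquad
\rho_{H,V}(a,b)=\frac1\pi\sum_{\substack{\lambda\in\spec M_{H,V}(a,b)\\ \Im\lambda>0}}\Im\lambda .
\]
The function $\rho_{H,V}$ is non-negative and continuous on $\{a\ne0\}$. Conjugation by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ changes the signs of $A$ and $B$, and so takes $M_{H,V}(a,b)$ to $M_{H,V}(-a,-b)$. Hence
\begin{equation}\label{even}
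\rho_{H,V}(-a,-b)=\rho_{H,V}(a,b).
\end{equation}

\subsection*{An integral formula for the norm}

The next theorem is the case of Hein\"avaara's representation that we need.

\begin{theorem}\label{Rep}
Let $(H,V)$ be elliptic and let $d\mu=\frac{p(p+1)}2\,\rho_{H,V}(a,b)\,da\,db$. Then
\[
\|H+tV\|_p^p=\int_{\R^2}|a+tb|^p\,d\mu\quad(t\in\R)
\qquad\text{and}\qquad
\|V\|_p^p=\int_{\R^2}|b|^p\,d\mu .
\]
\end{theorem}

We first integrate the density along one line.

\begin{lemma}\label{Line}
If $(H,V)$ is elliptic and $a>0$ is not a singular value of $H$, then
\[
\int_\R\rho_{H,V}(a,b)\,db=\sum_{s_j(H)>a}\Bigl(\frac1a-\frac1{s_j(H)}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Line}]
For $\Im z\ge0$ put
\[
W(z)=(A-a)^{-1}(z-B),\qquad
F(z)=\sum_{\substack{w\in\spec W(z)\\ \Im w>0}}\frac{-1}{z+aw},\qquad
u=\Im F .
\]
Each denominator lies in the open upper half-plane, so $u\ge0$. We shall apply~\eqref{mass} to $u$.

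\emph{The interior.} If $w$ is an eigenvalue of $W(z)$, then $z$ is an eigenvalue of $B+w(A-a)$, and this matrix is self-adjoint when $w$ is real. So $W(z)$ has no real eigenvalue when $\Im z>0$. Given $z_0$ with $\Im z_0>0$, take a circle $\Gamma$ in the open upper half-plane which surrounds the eigenvalues of $W(z_0)$ lying there. By continuity of eigenvalues, for $z$ near $z_0$ we have
\[
F(z)=\frac{-1}{2\pi i}\oint_\Gamma\frac{\tr\bigl((w-W(z))^{-1}\bigr)}{z+aw}\,dw .
\]
Thus $F$ is holomorphic and $u$ is harmonic on $\{\Im z>0\}$.

\emph{The boundary.} Let $b\in\R$. Since
\[
(A-a)\bigl(b+aW(b)\bigr)=bA-aB,
\]
the matrix $b+aW(b)$ is invertible, and $aM_{H,V}(a,b)=-(b+aW(b))^{-1}$. Let $z\to b$ with $\Im z\ge0$, and number the eigenvalues of $W(z)$ so that $w_j(z)\to w_j(b)$. As $b+aw_j(b)\ne0$,
\[
\Im\frac{-1}{z+aw_j(z)}\ \longrightarrow\ \Im\frac{-1}{b+aw_j(b)}=\frac{a\Im w_j(b)}{|b+aw_j(b)|^2}.
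\]
If $w_j(b)$ is not real, then for $z$ near $b$ the $j$-th term is present in $F(z)$ exactly when it is present in $F(b)$. If $w_j(b)$ is real, the limit is zero, so it does not matter whether the term is present. Hence $u$ is continuous at $b$. Moreover, the terms of $F(b)$ are precisely the eigenvalues of $aM_{H,V}(a,b)$ with positive imaginary part, so
\[
u(b)=\pi a\,\rho_{H,V}(a,b).
\]

\emph{Infinity.} As $y\to\infty$ we have $W(iy)/(iy)\to(A-a)^{-1}$. The eigenvalues of $W(iy)$ are therefore
\[
w=iy\Bigl(\frac1{\alpha-a}+o(1)\Bigr),\qquad\alpha\in\spec A .
\]
For large $y$, such an eigenvalue has $\Im w>0$ if and only if $\alpha>a$, and in that case $-y/(iy+aw)\to i(1-a/\alpha)$. Consequently
\[
\lim_{y\to\infty}y\,u(iy)=\sum_{s_j(H)>a}\Bigl(1-\frac a{s_j(H)}\Bigr).
\]
Now apply~\eqref{mass} and divide by $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rep}]
Write $s_j=s_j(H)$. By~\eqref{even}, Tonelli's theorem and Lemma~\ref{Line},
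\begin{equation}\label{tzero}
\int_{\R^2}|a|^p\rho_{H,V}(a,b)\,da\,db
=2\sum_j\int_0^{s_j}a^p\Bigl(\frac1a-\frac1{s_j}\Bigr)\,da
=\frac{2\,\|H\|_p^p}{p(p+1)} .
\end{equation}
This is the case $t=0$. For any real $t$, the pair $(H+tV,V)$ is again elliptic. When $a\neq0$ and $a+tb\ne0$, the identities
\[
b(A+tB)-(a+tb)B=bA-aB,\qquad
\frac Aa-\frac{A+tB}{a+tb}=\frac{t\,(bA-aB)}{a(a+tb)}
\]
show that
\[
M_{H+tV,V}(a+tb,b)=M_{H,V}(a,b)+\frac t{a(a+tb)} .
\]
Adding a real scalar does not change the imaginary parts of the eigenvalues, so $\rho_{H+tV,V}(a+tb,b)=\rho_{H,V}(a,b)$ almost everywhere. The first formula of the theorem follows by applying~\eqref{tzero} to $(H+tV,V)$ and substituting $a+tb$ for $a$.

Taking $t=0$ and $t=1$, we see that the coordinate functions $a$ and $b$ belong to $L^p(\mu)$. The second formula follows by letting $t\to\infty$ in $\|H/t+V\|_p=\|a/t+b\|_{L^p(\mu)}$.
\end{proof}

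\section{Proof of the main result}

For a symmetric $k$-linear form $\delta$ we write $\delta[V]=\delta(V,\dots,V)$. The form is recovered from these values by the polarization formula
\begin{equation}\label{polar}
\delta(V_1,\dots,V_k)=\frac1{2^k\,k!}\sum_{\sigma\in\{-1,1\}^k}\sigma_1\cdots\sigma_k\;\delta[\sigma_1V_1+\dots+\sigma_kV_k].
\end{equation}
In particular, $\|\delta\|\le\frac{k^k}{k!}\sup_{\|V\|_p\le1}|\delta[V]|$. We also put $\delta_H^{(0)}=\|H\|_p^p$.

\begin{theorem}\label{Main}
Let $1<p<\infty$ and $m<p\le m+1$. For every $H\in\cS^p$ there are bounded symmetric $k$-linear forms $\delta^{(k)}_H:(\cS^p)^k\to\R$, $1\le k\le m$, such that for all $V\in\cS^p$
\begin{gather}
\bigl|\delta_H^{(k)}[V]\bigr|\le\binom pk\|H\|_p^{p-k}\,\|V\|_p^k,\label{coef}\\
\Bigl|\,\|H+V\|_p^p-\sum_{k=0}^m\delta_H^{(k)}[V]\Bigr|\le C_p\,\|V\|_p^p.\label{rem}
\end{gather}
\end{theorem}

We prove this first for invertible matrices and then pass to the limit.

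\subsection*{The forms $\delta_H^{(k)}$ for an invertible matrix}

Let $\cH$ be finite dimensional and let $H$ be invertible. By the holomorphic functional calculus, the function $X\mapsto\|X\|_p^p=\tr\bigl((X^*X)^{p/2}\bigr)$ is infinitely differentiable near $H$. Let $\delta_H^{(k)}$ be its $k$-th derivative at $H$ divided by $k!$. This is a symmetric $k$-linear form.

Both sides of~\eqref{coef} and~\eqref{rem} are continuous in $V$. The pair $(H,V)$ is elliptic as soon as $H^{-1}V$ has no real eigenvalue, so $(H,V+i\varepsilon H)$ is elliptic for all but finitely many real $\varepsilon$. We may therefore assume that $(H,V)$ is elliptic. Take $\mu$ from Theorem~\ref{Rep} and put
\[
\gamma_k=\int_{\R^2}\frac{f^{(k)}(a)}{k!}\,b^k\,d\mu,\qquad 0\le k\le m.
\]
Since $|f^{(k)}(a)|/k!=\binom pk|a|^{p-k}$, H\"older's inequality and Theorem~\ref{Rep} show that these integrals converge and that $|\gamma_k|\le\binom pk\|H\|_p^{p-k}\|V\|_p^k$. Replacing $b$ by $tb$ in~\eqref{scalar} and integrating against $\mu$, we obtain
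\begin{equation}\label{online}
\Bigl|\,\|H+tV\|_p^p-\sum_{k=0}^m\gamma_kt^k\Bigr|\le C_p\,|t|^p\,\|V\|_p^p,\qquad t\in\R.
\end{equation}
As $p>m$, the numbers $\gamma_k$ must be the Taylor coefficients of $t\mapsto\|H+tV\|_p^p$ at zero, that is, $\gamma_k=\delta_H^{(k)}[V]$. This proves~\eqref{coef}, and $t=1$ gives~\eqref{rem}.

\subsection*{The forms $\delta_H^{(k)}$ in general}

Now let $\cH$ and $H\in\cS^p$ be arbitrary. Consider the pairs $\nu=(P,\varepsilon)$, where $P$ is a non-zero orthogonal projection of finite rank and $0<\varepsilon<1$, directed by increasing $P$ and decreasing $\varepsilon$. Since finite rank operators are dense, $PXP\to X$ in $\cS^p$ for every $X\in\cS^p$. Choose $H_\nu=PH_\nu P$, invertible on $P\cH$, with $\|H_\nu-PHP\|_p<\varepsilon$. Then $H_\nu\to H$ in $\cS^p$. Using the forms already constructed on $P\cH$, put
\[
d_\nu^{(k)}(V_1,\dots,V_k)=\delta^{(k)}_{H_\nu}(PV_1P,\dots,PV_kP).
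\]

Fix $V\in\cS^p$. By~\eqref{coef} for $H_\nu$, the net of vectors $(d_\nu^{(k)}[V])_{k=0}^m$ is bounded in $\R^{m+1}$. By~\eqref{rem} for $H_\nu$ and $tPVP$, each of its cluster points $(\gamma_k)_{k=0}^m$ satisfies~\eqref{online}. Since $p>m$, at most one vector can do so, and hence the net converges. By~\eqref{polar}, the forms $d_\nu^{(k)}$ then converge pointwise to symmetric $k$-linear forms $\delta_H^{(k)}$ on $\cS^p$. Inequalities~\eqref{coef} and~\eqref{rem} pass to the limit, and the forms are bounded by~\eqref{polar} and~\eqref{coef}. This proves Theorem~\ref{Main}.\qed

\subsection*{From the expansion to differentiability}

Since~\eqref{rem} is uniform in $H$, Theorem~\ref{Diff} follows by the standard converse to Taylor's theorem. We include the argument.

\begin{proof}[Proof of Theorem~\ref{Diff}]
Fix $H,U\in\cS^p$ with $U\ne0$. Expanding $\|H+U+V\|_p^p$ by~\eqref{rem}, once at $H+U$ and once at $H$, we see that
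\[
Q(V)=\sum_{k=0}^m\Bigl(\delta^{(k)}_{H+U}[V]-\delta_H^{(k)}[U+V]\Bigr)
\]
satisfies $|Q(V)|\le(1+2^p)\,C_p\|U\|_p^p$ whenever $\|V\|_p\le\|U\|_p$. We have $Q(tV)=\sum_{k=0}^mR_k[V]\,t^k$, where $R_k$ is the symmetric $k$-linear form
\[
R_k=\delta^{(k)}_{H+U}-\sum_{j=k}^m\binom jk\,\delta_H^{(j)}(\underbrace{U,\dots,U}_{j-k},\,\cdot\,,\dots,\,\cdot\,).
\]
The coefficients of a polynomial of degree at most $m$ are bounded by a constant times its supremum on $[-1,1]$. Taking $\|V\|_p=\|U\|_p$ and using~\eqref{polar}, we get $\|R_k\|\le K\|U\|_p^{p-k}$, with $K$ depending only on $p$. For $k<m$ we have $p-k>1$, and therefore
\[
\bigl\|\delta^{(k)}_{H+U}-\delta^{(k)}_H-(k+1)\,\delta_H^{(k+1)}(U,\,\cdot\,,\dots,\,\cdot\,)\bigr\|=o(\|U\|_p),\qquad U\to0 .
\]
By induction, the $k$-th Fr\'echet derivative of $\|\cdot\|_p^p$ at $H$ exists and equals $k!\,\delta_H^{(k)}$ for every $k\le m$. The bound for $R_m$ reads $\|\delta^{(m)}_{H+U}-\delta_H^{(m)}\|\le K\|U\|_p^{p-m}$, so the $m$-th derivative is H\"older continuous of order $p-m$.
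\end{proof}

\section{Concluding remarks}

The constants in~\eqref{coef} and~\eqref{rem} cannot be lowered. Indeed, \eqref{rem} determines the forms uniquely, and for real multiples $H=aP$ and $V=bP$ of a rank one projection, \eqref{coef} is an equality and \eqref{rem} becomes~\eqref{scalar}.

Theorems~\ref{Diff} and~\ref{Main} also hold over a real Hilbert space, the setting of the original conjecture. Complexification embeds the real class $\cS^p$ isometrically into the complex one, and it suffices to restrict the forms.

Finally, \cite{PS} also treats the Lebesgue--Bochner space $L^p([0,1],\cS^p)$. Since~\eqref{rem} holds for all $H$ and $V$ with one constant, it can be integrated over $[0,1]$. The resulting forms
\[
\int_0^1\delta^{(k)}_{H(s)}\bigl(V_1(s),\dots,V_k(s)\bigr)\,ds
\]
have measurable integrands by Theorem~\ref{Diff}, and they are bounded by~\eqref{polar}, \eqref{coef} and H\"older's inequality. Thus both theorems hold in that space as well.

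\end{document}
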